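\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Cross-diffusion systems with a non-coercive energy]{Cross-diffusion systems with nonlocal interaction\\ and a non-coercive convex energy}
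\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of continuity equations on $\Rd$ driven by a convex internal energy $A$ and by non-symmetric nonlocal interactions. Di Francesco, Esposito and Fagioli constructed weak solutions for two species when the Hessian of $A$ is coercive and has restricted growth. We prove global existence, in every dimension and for any number of species, for strictly convex superlinear energies with first derivatives only, with no coercivity and no upper bound on the growth. For two species we also allow $A$ to be affine on segments. Under mild conditions at vacuum and at infinity, coercivity in one variable direction is enough. The rank of the Hessian may change and the segments need not be parallel, so the system need not contain a scalar parabolic equation.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the system
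\begin{equation}\label{sist}
\partial_t\rho_i=\dv\Big(\rho_i\nabla A_i(\rho)+\rho_i\sum_{j=1}^N\nabla W_{ij}*\rho_j\Big),\qquad i=1,\dots,N,
\end{equation}
on $\Rd$, $d\ge1$. The unknown $\rho=(\rho_1,\dots,\rho_N)$ collects the densities of $N$ populations and takes values in $Q=[0,+\infty)^N$. The function $A:Q\to\R$ is the internal energy, $A_i$ is its $i$-th partial derivative, and $W_{ij}$ describes the action of species $j$ on species $i$. Such systems model cell sorting, tissue growth and the motion of crowds. We write $D$ for derivatives with respect to $r\in Q$ and $\nabla$ for derivatives in space.

Since $W_{ij}$ and $W_{ji}$ are unrelated, \eqref{sist} is in general not a gradient flow. Two formal estimates survive. Differentiating $\int A(\rho)$ and $\sum_i\int\rho_i\log\rho_i$ in time gives integral bounds on
\[
\mD=\sum_i\rho_i|\nabla A_i(\rho)|^2\qquad\text{and}\qquad\mE=\sum_{i,j}A_{ij}(\rho)\nabla\rho_i\cdot\nabla\rho_j .
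\]
Di Francesco, Esposito and Fagioli \cite{DEF} proved existence for $N=2$ under the coercivity condition
\begin{equation}\label{coerc}
D^2A(r)\xi\cdot\xi\ge c\,(r_1^{m_1-2}\xi_1^2+r_2^{m_2-2}\xi_2^2),\qquad m_1,m_2>1,
\end{equation}
which turns the bound on $\mE$ into a gradient estimate for each species. They also ask that $A$ be a $C^2$ function of $(r_1^{m_1/2},r_2^{m_2/2})$, with growth exponents below $m_i(d+2)/d$. Related results concern small couplings \cite{BMZ,MPa}, a common pressure with added linear diffusion \cite{Lab}, and one particular convexified energy \cite{DSY}.

If $A$ is affine on a segment, neither estimate prevents $\rho$ from oscillating along it, and the flux $\rho_i\nabla A_i(\rho)$ becomes a product of weakly convergent factors. This difficulty has been studied mainly for energies of the form $A=f(r_1+r_2)$. For a common drift we refer to \cite{Jac}. Different drifts were treated in one space dimension in \cite{KM,MP,ES}, and then by Skrzeczkowski \cite{Skr} without structural conditions on the data. Elbar \cite{Elb} treated unequal mobilities, also for $d=1$. Recently Makida and Murakawa \cite{MM} solved the case $A=f(r_1+r_2)$ on tori of any dimension, for bounded data. These works rely on the scalar parabolic equation satisfied by the total density. A general energy provides no such equation.

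Our results extend this theory in three ways.
\begin{enumerate}
\item Condition \eqref{coerc} is replaced by strict convexity. No second derivative and no upper bound on $A$ is needed, and $N$ is arbitrary.
\item For $N=2$ and every $d$, the energy may have flat segments. They may have different directions, may end inside $Q$, and may coexist with regions where $D^2A$ is invertible.
\item The potentials need not be even, and the cross-interaction potentials need not be $C^1$. In the strictly convex case no bound on $\Delta W_{ij}$ is required.
\end{enumerate}

The following assumption is in force throughout.
\begin{itemize}
\item[(D)] $A$ is continuous and convex, $A(0)=0$, and $A(r)/|r|\to+\infty$ as $|r|\to+\infty$. The derivative $A_i$ exists wherever $r_i>0$. Moreover $A(r)\ge-C|r|^\alpha$ for some $\alpha\in(\frac d{d+2},1)$.
\end{itemize}
The last condition is void if $A\ge0$. To describe the energies with flat parts, let $N=2$. We call $s\in C^2(Q)$ a \emph{gauge} if $s(0)=0$, $r\cdot Ds(r)\ge c|r|$ for some $c>0$, and $s$ is affine for large $|r|$. The simplest gauge is $r_1+r_2$. We assume that, for some $m_0\in(1,2]$ and $m>1$,
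\begin{itemize}
\item[(F1)] $A\in C^1(Q)\cap C^2(Q\setminus\{0\})$ and $DA(0)=0$; for $|r|\le1$ we have $|D^2A(r)|\le C|r|^{m_0-2}$; for $|r|\ge1$ we have $A(r)\ge c|r|^m$ and $|DA(r)|\le C|r|^{m-1}$;
\item[(F2)] there is a gauge $s$ such that, with $\omega(t)=\min\{t^{m_0-2},t^{-1}\}$,
\[
D^2A(r)\xi\cdot\xi\ge c\,\omega(|r|)\,(Ds(r)\cdot\xi)^2\qquad\text{for all }r\ne0,\ \xi\in\R^2 .
\]
\end{itemize}

\begin{rem}\label{examples}
None of the following classes is covered by \cite{DEF}.
\begin{itemize}
\item[(1)] The energy $ar_1^q+b(r_1+r_2)^2$, with $a,b>0$, is strictly convex for every $q>1$. In \cite{DEF} it is noted to meet the assumptions there on bounded ranges of $r_1$, for $q<2$. Other strictly convex examples are $(r_1+r_2)^2+(r_1-r_2)^4$ and $e^{|r|^2}-1$.
\item[(2)] Let $A_0\in C^2(Q)$ be any convex function with bounded Hessian, $A_0(0)=0$ and $DA_0(0)=0$. Then $(r_1+r_2)^2+A_0(r)$ satisfies (F1)--(F2). This includes self-diffusion acting only above a density threshold.
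\item[(3)] On bounded ranges of densities, (F2) asks little more than convexity. If $A\in C^3(Q)$, it suffices that $D^2A(r)r\cdot r\ge c|r|^2$ on bounded sets, and that (F2) hold for large $|r|$ with a linear gauge (Lemma \ref{gaugelem}). The first condition says that the pressure $r\cdot DA-A$ increases under compression.
\item[(4)] Let $g_1,g_2$ be smooth on $(0,+\infty)$, with $g_i'>0>g_i''$, and equal to $2\sqrt p$ for small and for large $p$. Then $A(r)=\max_{p\ge0}\{r_1g_1(p)+r_2g_2(p)-p\}$ is the relaxed energy of two immiscible fluids with different pressure laws. It satisfies (F1) and the conditions in (3). It is affine on the lines $r_1g_1'(p)+r_2g_2'(p)=1$, which are in general not parallel.
\end{itemize}
\end{rem}

The assumptions on the potentials are
\begin{itemize}
\item[(W1)] $W_{ij}$ is locally Lipschitz and $|\nabla W_{ij}(x)|\le C(1+|x|)$;
\item[(W2)] $\Delta W_{ij}\le C$ in the sense of distributions.
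\end{itemize}
Both follow from the hypotheses of \cite{DEF}. We need (W2) only when $A$ is not strictly convex.

One would like existence under (D) alone, and we do not reach that. Flat parts are not treated here if $N\ge3$, or if they contain a segment of a ray through the origin. When flat parts are present we also need the regularity and the behaviour at $0$ and $\infty$ stated in (F1)--(F2), in particular $m_0\le2$. Thus our theorem does not contain \cite{MM,Skr}, which allow other functions $f$ within the class $A=f(r_1+r_2)$.

In the strictly convex case we build cut-off functions from the Bregman distance of $A$; their gradients are controlled by $\mD$ alone. In the flat case we do not prove strong convergence of the densities. We show instead that $\nabla A_i(\rho)$ cannot oscillate where $\rho$ lies on a flat segment. The proof combines a pointwise energy inequality, obtained by the relative energy method \cite{Daf}, a family of entropies solving a linear hyperbolic equation in the state variables, in the manner of Lax \cite{Lax}, and compensated compactness \cite{Tar}. Young measures and entropies were used for rank-one systems in \cite{Skr,Elb}. The antisymmetric pairing of two entropy equations through the Helmholtz projection, our identity \eqref{sym}, appears in \cite{MM}, where it is applied to trigonometric entropies at constant mobility. We apply it to entropies of Kru\v zkov type, which accommodate a mobility that varies along the segment.

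Section \ref{pre} collects some standard tools. The main result, Theorem \ref{mainthm}, is stated and proved in Section \ref{exist}. The Appendix contains the construction of the approximate solutions and the lemma quoted in Remark \ref{examples}.

\section{Preliminaries on weak convergence and Sobolev functions}\label{pre}

We denote by $\mathscr P_2(\Rd)$ the probability measures with finite second moment, endowed with the $2$-Wasserstein distance. Points of space-time are written $z=(t,x)$, and ``locally'' refers to bounded subsets of $[0,+\infty)\times\Rd$. We write $u\in\mathcal V$ if $u$ and $\nabla u$ are locally square integrable. Subsequences are not relabelled. We often use that the gradients of two Sobolev functions agree a.e.\ on the set where the functions agree.

A sequence $w_n$ bounded in $L^1_\loc$ has a subsequence generating a Young measure $(\nu_z)$, a family of probability measures with the following properties \cite{Bal,FM}. If $f$ is continuous and $f(w_n)$ is equi-integrable on a bounded measurable set, then $f(w_n)\rightharpoonup\int f\,d\nu_z$ in $L^1$ of that set. If $f\ge0$ is lower semicontinuous, the corresponding Fatou inequality holds. If a continuous $f$ is constant on the support of a.e.\ $\nu_z$, then $f(w_n)$ converges locally in measure. Finally, if $w_n$ is bounded in $L^2$ of a bounded set, truncation at heights tending slowly enough to infinity makes $|w_n|^2$ equi-integrable and does not change the Young measure.

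Let $B\subset\Rd$ be a ball and $p\in\{1,2\}$. The Sobolev--Poincar\'e and H\"older inequalities give
\begin{equation}\label{poinc}
\|u\|_{L^p(B)}\le C_d\,|\{u\ne0\}|^{1/d}\,\|\nabla u\|_{L^p(B)}\qquad\text{if }u\in W^{1,p}(B),\quad|\{u\neq0\}|\le\tfrac23|B| .
\end{equation}
We also use Lipschitz truncation \cite[Proposition A.1]{FJM}: for $u\in H^1(B;\R^2)$ and $\Lambda>0$ there is a Lipschitz map $\tilde u$ such that
\begin{equation}\label{liptr}
|\nabla\tilde u|\le C_d\Lambda,\qquad|\{\tilde u\ne u\}|\le C_d\Lambda^{-2}\int_{\{|\nabla u|>\Lambda\}}|\nabla u|^2\,dx .
\end{equation}

Let $\mC=(0,1)^{1+d}$. We extend functions on $\mC$ periodically and let $\Pi$ be the orthogonal projection onto periodic space-time gradients. It is bounded on $L^p$ for $1<p<\infty$. The next lemma is standard; compare \cite{FM}.

\begin{lem}\label{projlem}
Let $V_j:\mC\to\R^{1+d}$ converge weakly in $L^2$ to a constant, with $|V_j|^2$ equi-integrable. If $\dv_{t,x}V_j\to0$ in $W^{-1,p}(\mC)$ for some $p\in(1,2)$, then $\Pi V_j\to0$ in $L^2$.
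\end{lem}
\begin{proof}
We may assume that the constant is zero. For $\varphi\in C_c^\infty(\mC)$, the divergence of $\varphi V_j$ tends to zero in $W^{-1,p}$ of the torus, so $\Pi(\varphi V_j)\to0$ in $L^p$. Since $(1-\varphi)V_j$ can be made uniformly small in $L^p$, we get $\Pi V_j\to0$ in $L^p$. Now split $V_j$ into a uniformly bounded part and a part which is uniformly small in $L^2$. Boundedness of $\Pi$ on $L^4$ and on $L^2$ shows that $|\Pi V_j|^2$ is equi-integrable, and the claim follows.
\end{proof}

\section{Existence of solutions}\label{exist}

By convexity, $A_i(r)$ lies between the backward and forward difference quotients of any step $h\in(0,r_i]$. Hence $A_i$ is continuous on $\{r\in Q:r_i>0\}$, and $r_iA_i$ is continuous on $Q$ if set equal to zero where $r_i=0$. In particular the pressure
\[
P(r)=\sum_ir_iA_i(r)-A(r)
\]
is continuous on $Q$.

\begin{defn}\label{defsol}
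A curve of densities $\rho\in C([0,+\infty);\mathscr P_2(\Rd)^N)$ is a weak solution to \eqref{sist} if the following hold.
\begin{itemize}
\item[(i)] For each $i$ and each compact $K\subset\{r\in Q:r_i>0\}$ there is $\Phi\in C_c(Q)$ with $\Phi=A_i$ on $K$ and $\Phi(\rho)\in\mathcal V$. We set $\nabla A_i(\rho):=\nabla\Phi(\rho)$ on $\{\rho\in K\}$. This defines $\nabla A_i(\rho)$ unambiguously a.e.\ on $\{\rho_i>0\}$.
\item[(ii)] $\rho_i|\nabla A_i(\rho)|^2\in L^1((0,T)\times\Rd)$ for all $T$, $P(\rho)\in L^1_\loc$, and $\nabla P(\rho)=\sum_i\rho_i\nabla A_i(\rho)$ in the sense of distributions.
\item[(iii)] The equations \eqref{sist} hold in the sense of distributions.
\end{itemize}
\end{defn}

\begin{thm}\label{mainthm}
Let $d\ge1$ and assume (D) and (W1). Suppose that one of the following holds:
\begin{itemize}
\item[(S)] $N\ge1$ and $A$ is strictly convex;
\item[(F)] $N=2$, and (F1), (F2), (W2) are satisfied.
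\end{itemize}
Then for all densities $\rho_0\in\mathscr P_2(\Rd)^N$ with $\int A(\rho_0)\,dx<+\infty$ there is a weak solution to \eqref{sist} with $\rho(0)=\rho_0$.
\end{thm}

Case (S) contains the existence theorem of \cite{DEF}; see Remark \ref{recover}. Subsection \ref{ssapprox} is common to both cases, Subsection \ref{ssstrict} settles (S), and the remaining ones deal with (F).

\subsection{Approximation and weak convergence}\label{ssapprox}

Let $\Omega_n=\{|x|<n\}$, let $\varrho\in C_c^\infty((1,2)^N)$ be a probability density, and set
\[
A^n(r)=\int A(r+\ee_ny)\varrho(y)\,dy+\frac{\ee_n}2|r|^2 .
\]
We choose $\ee_n\in(0,1/n]$ so small that $(1+|\Omega_n|)|A^n-A|\le1/n$ on $[0,2n]^N$. The function $A^n$ is smooth and uniformly convex on $Q$. Comparison with difference quotients shows that
\begin{equation}\label{convA}
A^n_i\to A_i\ \text{ locally uniformly in }\{r_i>0\},\qquad r_iA^n_i\to r_iA_i\ \text{ locally uniformly in }Q .
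\end{equation}
Let $W^n_{ij}$ be a mollification of $W_{ij}$ at scale $1/n$, and let $\zeta\in C_c^\infty(\Omega_1;[0,1])$ equal $1$ near the origin. For densities $\rho$ on $\Omega_n$, extended by zero, put
\[
a^n_i[\rho](x)=\zeta(x/n)\sum_j\nabla W^n_{ij}*\rho_j(x).
\]
We solve the system with these data under the constraint $\rho_i\le2n$, whose multiplier is called $\pi_i$. The following lemma is proved in the Appendix.

\begin{lem}\label{approxlem}
There are $\rho^n,\pi^n\in L^2_\loc([0,+\infty);H^1(\Omega_n))^N$ with
\[
0\le\rho^n_i\le2n,\qquad\pi^n_i\ge0,\qquad\pi^n_i(2n-\rho^n_i)=0,\qquad\rho^n(0)=\rho_0\one_{\{|\rho_0|\le n\}},
\]
such that $\partial_t\rho^n_i=\dv J^n_i$ weakly in $\Omega_n$ with no flux at the boundary, where
\[
\mu^n=DA^n(\rho^n)+\pi^n,\qquad a_i^n=a_i^n[\rho^n],\qquad J^n_i=\rho^n_i(\nabla\mu^n_i+a^n_i).
\]
Moreover, the identity
\begin{equation}\label{chain}
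\partial_t\eta(\rho^n)=\dv\sum_i\xi_iJ^n_i-\sum_iJ^n_i\cdot\nabla\xi_i
\end{equation}
holds in the same sense for $\eta\in C^2(Q)$, $\xi=D\eta(\rho^n)$, and also for $\eta=A^n$, $\xi=\mu^n$.
\end{lem}

Define
\[
\mD_n=\sum_i\rho^n_i|\nabla\mu^n_i|^2,\qquad\mE_n=\sum_i\nabla\rho^n_i\cdot\nabla\mu^n_i,\qquad P_n=\mu^n\cdot\rho^n-A^n(\rho^n).
\]
Almost everywhere, $\pi_i^n$ and $\nabla\pi^n_i$ vanish where $\rho^n_i<2n$, and $\nabla\rho^n_i$ vanishes where $\rho^n_i=2n$. Together with convexity, this gives
\begin{equation}\label{ident}
\mE_n=\sum_{i,j}A^n_{ij}(\rho^n)\nabla\rho^n_i\cdot\nabla\rho^n_j\ge0,\qquad\nabla P_n=\sum_i\rho^n_i\nabla\mu^n_i,\qquad P_n\ge2n\sum_i\pi^n_i-1 .
\end{equation}
We extend $\rho^n$, $J^n$, $\mD_n$ and $\mE_n$ by zero outside $\Omega_n$.

\begin{prop}\label{estprop}
For every $T>0$ there is $C$, independent of $n$, such that
\begin{equation}\label{est1}
\sup_{t\le T}\int\big(|A(\rho^n)|+|x|^2|\rho^n|\big)\,dx+\int_0^T\!\!\int\Big(\mD_n+\sum_i\frac{|J^n_i|^2}{\rho^n_i}\Big)\,dx\,dt\le C .
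\end{equation}
If (W2) holds and $\rho_{0,i}\log\rho_{0,i}\in L^1$ for all $i$, then also
\begin{equation}\label{est2}
\int_0^T\!\!\int\Big(\mE_n+\sum_i\rho^n_i|\dv a^n_i|\Big)\,dx\,dt\le C .
\end{equation}
Along a subsequence, $\rho^n(t)\rightharpoonup\rho(t)$ in $L^1(\Rd)$ for every $t$, $J^n\rightharpoonup J$ in $L^1_\loc$, and $a^n_i\to a_i:=\sum_j\nabla W_{ij}*\rho_j$ pointwise and locally boundedly. The limit satisfies $\rho\in C([0,+\infty);\mathscr P_2(\Rd)^N)$, $\rho(0)=\rho_0$, and
\begin{equation}\label{limeq}
\partial_t\rho_i=\dv J_i,\qquad\fj^2:=\sum_i|J_i|^2/\rho_i\in L^1((0,T)\times\Rd).
\end{equation}
In particular $J_i=0$ a.e.\ where $\rho_i=0$.
\end{prop}
\begin{proof}
Let $X(t)=\int_{\Omega_n}A^n(\rho^n)$ and $Y(t)=\sum_i\int(1+|x|^2)\rho^n_i$. Each species has constant mass, at most one, so (W1) gives $|a^n_i|\le C(1+|x|+Y^{1/2})$. From \eqref{chain} and the equation,
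\[
X'\le-\frac12\int\mD_n+C(1+Y),\qquad Y'\le\frac14\int\mD_n+C(1+Y).
\]
Since $\alpha>d/(d+2)$, H\"older's inequality gives $\int|\rho^n|^\alpha\le CY^\alpha$. Hence $X\ge-Y/2-C$, and Gronwall's lemma for $X+Y$ proves \eqref{est1}.

Next take $\eta=\sum_i(r_i+\delta)\log(r_i+\delta)$ in \eqref{chain} and let $\delta\to0$. By dominated convergence,
\[
\Big[\sum_i\int\rho^n_i\log\rho^n_i\,dx\Big]_0^T+\int_0^T\!\!\int\mE_n=\sum_i\int_0^T\!\!\int\rho^n_i\dv a^n_i .
\]
The entropy is bounded from below in terms of the second moment \cite{JKO}, and $\dv a^n_i\le C$ by (W1)--(W2). This proves \eqref{est2}.

By \eqref{est1} and superlinearity, the functions $\rho^n(t)$, $t\le T$, are tight and equi-integrable. The Cauchy--Schwarz inequality then shows that $J^n$ is equi-integrable and that $t\mapsto\int\varphi\rho^n(t)$ is equicontinuous for $\varphi\in C_c^\infty$. The Dunford--Pettis and Ascoli theorems give the weak convergences. The drifts converge because $\nabla W^n_{ij}\to\nabla W_{ij}$ a.e., with a uniform linear bound, and the second moments are bounded. Finally \eqref{limeq} follows by lower semicontinuity, and it implies continuity in $\mathscr P_2$ by \cite[Theorem 8.3.1]{AGS}.
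\end{proof}

Part (a) of the next lemma is a version of \cite[Lemma 5.1]{Lio}.

\begin{lem}\label{prodlem}
(a) If $g_n$ is bounded in $\mathcal V$ and converges weakly-$*$ to $g$ in $L^\infty_\loc$, then $g_n\rho^n\rightharpoonup g\rho$ in $L^1_\loc$.

(b) If $P_n\to P(\rho)$ locally in measure, then $P(\rho)\in L^1_\loc$ and $\nabla P(\rho)=\sum_i(J_i-\rho_ia_i)$.
\end{lem}
\begin{proof}
(a) Let $\varphi$ be a test function and $\vartheta_\delta$ an even mollifier in $x$. The functions $g_n-g_n*\vartheta_\delta$ are locally bounded and $O(\delta)$ in $L^2_\loc$. By equi-integrability, $\iint\varphi\rho^n(g_n-g_n*\vartheta_\delta)\to0$ as $\delta\to0$, uniformly in $n$. For fixed $\delta$, $(\varphi\rho^n)*\vartheta_\delta$ converges pointwise and boundedly, so its integral against $g_n$ passes to the limit.

(b) For $n>k$ we have $P_n\le C(k)$ on $\{|\rho^n|\le k\}$ by \eqref{convA}. At each time the complement of this set has measure at most $N/k$. Since $\nabla P_n$ is bounded in $L^1_\loc$, \eqref{poinc} shows that $(P_n-C(k))_+$ is $O(k^{-1/d})$ in $L^1_\loc$. Thus $P_n$ is locally equi-integrable, and we may pass to the limit in \eqref{ident}.
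\end{proof}

To prove Theorem \ref{mainthm} it therefore remains to check Definition \ref{defsol}(i), the convergence of $P_n$ in measure, and the identity
\begin{equation}\label{goal}
J_i=\rho_i\big(\nabla A_i(\rho)+a_i\big)\qquad\text{a.e.\ on }\{\rho_i>0\}.
\end{equation}

\subsection{Strictly convex energies}\label{ssstrict}

\begin{lem}\label{bump}
Assume (S). Let $r^0\in Q$, and let $\lambda>0$ satisfy $\lambda\le r^0_i/2$ whenever $r^0_i>0$. For large $n$ there are Lipschitz functions $\Phi_n\ge0$ on $Q$, supported in $\{|r-r^0|\le\lambda\}$ and converging uniformly to a function $\Phi$ with $\Phi(r^0)>0$, such that
\[
|\nabla\Phi_n(\rho^n)|^2\le C\,\mD_n .
\]
\end{lem}
\begin{proof}
Let $\mB_n(r)=A^n(r^0)-A^n(r)-DA^n(r)\cdot(r^0-r)$. By convexity, $\mB_n$ is nondecreasing along rays issuing from $r^0$, and
\[
\mB_n(r)\ge A^n(r^0)+A^n(r)-2A^n\Big(\frac{r+r^0}2\Big).
\]
By strict convexity of $A$ there is $\delta>0$ such that, for large $n$, the right-hand side exceeds $\delta$ when $|r-r^0|=\lambda$. Hence $\Phi_n=(\delta-\mB_n)_+$ has the required support. It converges uniformly by \eqref{convA}, and $\Phi_n(r^0)=\delta$. Where $|\rho^n-r^0|\le\lambda$ we have
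\[
\nabla\mB_n(\rho^n)=\sum_i(\rho^n_i-r^0_i)\nabla\mu^n_i,\qquad|\rho^n_i-r^0_i|\le\rho^n_i\le C,
\]
which gives the gradient bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} in case (S)]
Let $\nu_z$ be the Young measure of $\rho^n$. For each $k\in\mathbb N$, cover $Q$ by countably many sets $\{\Phi>0\}$, with $\Phi$ from Lemma \ref{bump} and $\lambda\le1/k$. By Lemma \ref{prodlem}(a), for a.e.\ $z$ and all these $\Phi$,
\begin{equation}\label{bary}
\int(r-\rho(z))\,\Phi(r)\,d\nu_z(r)=0 .
\end{equation}
If $\Phi$ is positive at a point of $\operatorname{supp}\nu_z$, then \eqref{bary} places $\rho(z)$ within $2/k$ of that point. So $\nu_z=\delta_{\rho(z)}$, and along a subsequence $\rho^n\to\rho$ a.e. By \eqref{convA}, $P_n\to P(\rho)$ a.e.

Let $K\subset\{r_i>0\}$ be compact and let $K'\subset\{r_i>0\}$ be a compact neighbourhood of $K$ in $Q$. Take a large multiple of a finite sum of functions $\Phi_n$ centred in $K'$, and truncate it at height one. This gives functions $\chi_n$, equal to $1$ on $K'$, supported in a fixed compact subset of $\{r_i>0\}$, and converging uniformly to some $\chi$. Then $u_n=\chi_n(\rho^n)\mu^n_i$ is bounded and $|\nabla u_n|^2\le C\mD_n$. Thus $u_n$ converges weakly in $\mathcal V$ to $(\chi A_i)(\rho)$, which proves Definition \ref{defsol}(i). Finally, $J^n_i=\rho^n_i(\nabla u_n+a^n_i)$ on $\{\rho^n\in K'\}$. By Egorov's theorem we obtain \eqref{goal} on $\{\rho\in K\}$.
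\end{proof}

\begin{rem}\label{recover}
The hypotheses of \cite{DEF} imply (D), (S), (W1) and (W2). By \eqref{coerc} we then have $\mE_n\ge c\sum_i(\rho^n_i+\ee_n)^{m_i-2}|\nabla\rho^n_i|^2$. So \eqref{est2} gives $\nabla\rho_i^{m_i/2}\in L^2((0,T)\times\Rd)$, and the Gagliardo--Nirenberg inequality gives $\rho_i\in L^{m_i(d+2)/d}((0,T)\times\Rd)$. This recovers the regularity obtained there.
\end{rem}

\subsection{Energies with flat parts: the Young measure}

From now on we assume (F); then \eqref{est2} applies. We call $F(r)=\{r'\in Q:DA(r')=DA(r)\}$ the \emph{face} of $r$. If $r'\in F(r)$, then $A$ is affine on $[r,r']$, so $D^2A\,(r'-r)=0$ there. Hence $DA$ is constant on $[r,r']$, and by (F2) so is $s$. A face is therefore a point or a compact segment contained in a level curve of $s$, and $F(0)=\{0\}$. The functions $DA$, $s$ and $P$ are constant on faces.

Write $\omega_n(r)=\omega(|r|+\ee_n)\ge c/(1+|r|)$. For $y\in(1,2)^2$, the difference $Ds(r+\ee_ny)-Ds(r)$ is $O(\ee_n)$, and $\omega_n\ee_n^2\le\ee_n$. So (F2) yields $D^2A^n\xi\cdot\xi\ge c\,\omega_n(Ds\cdot\xi)^2$ on $Q$. By (F1), $|D^2A^n|\le C\omega_n$ on bounded sets. Consequently, for each $k$ and $n>k$,
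\begin{equation}\label{grads}
\omega_n(\rho^n)|\nabla s(\rho^n)|^2\le C\mE_n,\qquad|\nabla\mu^n|^2\le C_k\,\omega_n(\rho^n)\,\mE_n\quad\text{where }|\rho^n|\le k ,
\end{equation}
the first inequality being valid everywhere.

Large densities are controlled by the pressure. For a small fixed $\delta>0$, convexity and (F1) give
\[
P_n\ge\delta\mu^n\cdot\rho^n-A^n(\delta\rho^n)\ge\delta A^n(\rho^n)-A^n(\delta\rho^n)-1\ge c|\rho^n|^m-C .
\]
Set $\Psi_n=(2+P_n)^{1-\frac1{2m}}+n^{-1/2}(2+P_n)$. Since $|\rho^n|\le C\min\{(2+P_n)^{1/m},n\}$, it follows from \eqref{ident} and (F1) that
\begin{equation}\label{psi}
|\nabla\Psi_n|^2\le C\mD_n,\qquad(1+|\rho^n|)^{2m-1}+|\rho^n||\mu^n|^2\le C\Psi_n^2 .
\end{equation}
The proof of Lemma \ref{prodlem}(b), with $p=2$ in \eqref{poinc}, shows that $\Psi_n^2$ is locally equi-integrable. In particular
\begin{equation}\label{defM}
\mM_n:=\mD_n+\mE_n+\Psi_n^2+\sum_i\rho^n_i|\dv a^n_i|\quad\text{is bounded in }L^1_\loc .
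\end{equation}

\begin{lem}\label{facelem}
For a.e.\ $z$, the Young measure of $\rho^n$ is supported in $F(\rho(z))$. Hence, along a subsequence and almost everywhere,
\[
\mu^n\to\mu:=DA(\rho),\quad s(\rho^n)\to s(\rho),\quad P_n\to P(\rho),\quad\Psi_n\to\Psi:=(2+P(\rho))^{1-\frac1{2m}} .
\]
\end{lem}
\begin{proof}
By \eqref{grads} and Lemma \ref{prodlem}(a), identity \eqref{bary} holds for $\Phi=g(s)$ with $g\in C^1_c([0,+\infty))$, and for $\Phi=g(s)h(DA)$ with $g\in C^1_c((0,+\infty))$ and $h\in C^1(\R^2)$. By separability the exceptional null set does not depend on $\Phi$. Given $r^0$ in the support of the Young measure, we can take $\Phi\ge0$ positive at $r^0$ and supported arbitrarily close to the convex set $F(r^0)$. Therefore $\rho(z)\in F(r^0)$, that is, $r^0\in F(\rho(z))$.
\end{proof}

Fix $L>1$ and $\chi\in C_c^1((0,+\infty))$ with $\chi=1$ on $[1/L,L]$. Put
\[
\Sigma=\{1/L<s(\rho)<L\},\qquad\hat\mu^n=\chi(s(\rho^n))\mu^n,\qquad\hat\mu=\chi(s(\rho))\mu .
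\]
By \eqref{grads}, $|\nabla\hat\mu^n|^2\le C\mE_n$ for large $n$. So $\hat\mu^n\to\hat\mu$ strongly in $L^2_\loc$ and weakly in $\mathcal V$. As $L$ is arbitrary, this proves Definition \ref{defsol}(i), and \emph{it only remains to prove \eqref{goal} on $\Sigma$}, where $\nabla A_i(\rho)=\nabla\hat\mu_i$.

From now on $\nu_z$ denotes the Young measure of $(\rho^n,\nabla\hat\mu^n_1,\nabla\hat\mu^n_2)$, with variables $(r,\Xi_1,\Xi_2)$. For a.e.\ $z\in\Sigma$,
\begin{equation}\label{moments}
\rho=\int r\,d\nu_z,\qquad\nabla\hat\mu_i=\int\Xi_i\,d\nu_z,\qquad J_i=\int r_i(\Xi_i+a_i)\,d\nu_z .
\end{equation}
Where $1/L<s(\rho^n)<L$, the Cauchy--Schwarz inequality gives $|\sum_ie_i\nabla\hat\mu^n_i|^2\le(D^2A^n(\rho^n)e\cdot e)\,\mE_n$ for every $e\in\R^2$. These inequalities pass to the support of the Young measure of $(\rho^n,\nabla\hat\mu^n,\mE_n)$, with $A$ in place of $A^n$. So, for a.e.\ $z\in\Sigma$ such that $F(\rho(z))$ is a segment with direction $e$,
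\begin{equation}\label{transv}
e_1\Xi_1+e_2\Xi_2=0\qquad\nu_z\text{-a.e.}
\end{equation}

\subsection{A pointwise energy inequality}

\begin{prop}\label{energyprop}
For a.e.\ $z\in\Sigma$,
\[
\int\sum_ir_i\big(\Xi_i+a_i(z)\big)\cdot\big(\Xi_i-\nabla\hat\mu_i(z)\big)\,d\nu_z\le0 .
\]
\end{prop}
\begin{proof}
\textbf{Step 1: the local energy inequality.} By \eqref{psi}, $A^n(\rho^n)$ and $\sum_i\mu^n_iJ^n_i$ are locally equi-integrable. Their weak limits are $A(\rho)$, because $A$ is affine on faces, and $\sum_i\mu_iJ_i$. The function $\sum_iJ^n_i\cdot\nabla\mu^n_i$ is the sum of $\mD_n\ge0$ and a locally equi-integrable term. Along a subsequence it converges to a measure with nonnegative singular part; let $\fe$ be the density of the absolutely continuous part. Then \eqref{chain} and Fatou's inequality give
\begin{equation}\label{locen}
\partial_tA(\rho)\le\dv\sum_i\mu_iJ_i-\fe,\qquad\fe\ge\int\sum_ir_i(\Xi_i+a_i)\cdot\Xi_i\,d\nu_z\quad\text{on }\Sigma .
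\end{equation}
By \eqref{moments} it suffices to prove $\fe\le\sum_iJ_i\cdot\nabla\hat\mu_i$ a.e.\ on $\Sigma$.

The functions $\hat s=\min\{s(\rho),L\}$ and $u_H=(\Psi-H)_+$, $H\in\mathbb N$, belong to $\mathcal V$. For $z_0=(t_0,x_0)$ let $I_\lambda=(t_0-\lambda^2,t_0+\lambda^2)$ and $B_\lambda=\{|x-x_0|<\lambda\}$. We fix $z_0\in\Sigma$, $t_0>0$, which is a Lebesgue point with respect to the cylinders $I_\lambda\times B_\lambda$: in $L^1$ for $\rho,J,\fe,\fj^2$, and in $L^2$ for $\hat s$, $\nabla\hat s$, $\nabla\hat\mu$, $\one_{\{\Psi>H\}}\nabla\Psi$ and $\one_{\{\Psi\le2H\}}J$, for all $H$. Below, constants may depend on $z_0$, and $\lambda\to0$.

\smallskip\noindent
\textbf{Step 2: large densities.} Testing \eqref{limeq} with a cut-off function supported in $B_{2\lambda}$ gives
\[
\sup_{t\in I_\lambda}\fint_{B_\lambda}|\rho(t)|\le C\fint_{I_{2\lambda}\times B_{2\lambda}}\big(|\rho|+\lambda|J|\big)\le C .
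\]
So we can fix $H>\Psi(z_0)$ such that $\{\Psi(t)>H\}$ fills at most half of $B_\lambda$ for every $t\in I_\lambda$. With $u=u_H$, inequality \eqref{poinc} yields
\begin{equation}\label{far}
\fint_{I_\lambda\times B_\lambda}u^2\le C\lambda^2\fint_{I_\lambda\times B_\lambda}|\nabla u|^2=o(\lambda^2).
\end{equation}

\smallskip\noindent
\textbf{Step 3: a comparison function.} Take $0\le\varphi\in C_c^\infty(B_\lambda)$ with $\fint_{B_\lambda}\varphi^2=1$ and $\varphi+\lambda|\nabla\varphi|\le C$. Choose a Lebesgue point $t_1\in(t_0-\lambda^2,t_0)$ of $t\mapsto\int\varphi^2A(\rho(t))$ at which
\[
\fint_{B_\lambda}\Big(|\hat s-\hat s(z_0)|^2+|\nabla\hat s-\nabla\hat s(z_0)|^2+|\nabla\hat\mu-\nabla\hat\mu(z_0)|^2+\frac{u^2}{\lambda^2}\Big)(t_1)\,dx=o(1).
\]
By Poincar\'e's inequality, $\hat s(t_1)$ differs by $o(\lambda)$ in quadratic mean from an affine function which equals $\hat s(z_0)+o(1)$ on $B_\lambda$. So $s(\rho(t_1))\in(1/L,L)$ outside a set of measure $o(\lambda^2)|B_\lambda|$. Apply \eqref{liptr} to $\hat\mu(t_1)$ with $\Lambda=1/\lambda$, and project the result onto a fixed ball containing the range of $\hat\mu$. We obtain $\ell:B_\lambda\to\R^2$ with
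\[
|\ell|\le C,\qquad|\nabla\ell|\le C/\lambda,\qquad\ell=\hat\mu(t_1)=\mu(t_1)\ \text{ outside a set of measure }o(\lambda^2)|B_\lambda| .
\]
It follows that $\fint_{B_\lambda}|\nabla\ell-\nabla\hat\mu(z_0)|^2=o(1)$. Define the relative energy
\[
\mB(t,x)=A(\rho)-\ell\cdot\rho+\sup_{r\in Q}\{\ell\cdot r-A(r)\}\ge0,\qquad y(t)=\fint_{B_\lambda}\varphi^2\mB(t)\,dx .
\]
We have $\mB=0$ where $\ell=\mu$, and $\mB\le C\Psi^2\le C(H^2+u^2)$ everywhere. Hence $y(t_1)=o(\lambda^2)$. Moreover
\begin{equation}\label{cocoer}
S:=\sum_i\rho_i(\mu_i-\ell_i)^2\le C(\mB+u^2).
\end{equation}
Indeed, where $\Psi>2H$ we have $S\le C\Psi^2\le4Cu^2$. Where $\Psi\le2H$, both $\rho$ and $\mu$ are bounded. There we take $r_i=\rho_i+\tau\rho_i(\ell_i-\mu_i)$ in the supremum, with $\tau>0$ small and fixed. Taylor's formula and (F1) give $\mB\ge\tau S-C\tau^2|\rho|^{m_0-1}S\ge\tau S/2$.

\smallskip\noindent
\textbf{Step 4: conclusion.} By \eqref{locen} and \eqref{limeq},
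\[
\partial_t\mB\le\dv\sum_i(\mu_i-\ell_i)J_i+\sum_iJ_i\cdot\nabla\ell_i-\fe .
\]
So, for a.e.\ $t\in(t_1,t_0+\lambda^2)$,
\[
y(t)\le y(t_1)+\int_{t_1}^t\!\fint_{B_\lambda}\varphi^2\Big(\sum_iJ_i\cdot\nabla\ell_i-\fe\Big)+\frac C\lambda\int_{t_1}^t\!\fint_{B_\lambda}\varphi\,S^{1/2}\,\fj .
\]
Suppose that $\delta:=(\fe-\sum_iJ_i\cdot\nabla\hat\mu_i)(z_0)>0$. On $\{\Psi>2H\}$ we have $|J||\nabla\ell|\le Cu\fj/\lambda$, which contributes $o(\lambda^2)$ by \eqref{far}. By the choice of $z_0$, the first integral therefore equals $-\delta(t-t_1)+o(\lambda^2)$, uniformly in $t$. In the second one we use Young's inequality, with a coefficient in front of $\fj^2$ so small that its product with $\fj^2(z_0)$ is at most $\delta/2$. By \eqref{cocoer} and \eqref{far},
\[
y(t)+\frac\delta2(t-t_1)\le o(\lambda^2)+\frac C{\lambda^2}\int_{t_1}^ty .
\]
Gronwall's lemma gives $y=o(\lambda^2)$. Taking $t-t_1\ge\lambda^2/2$ we get $\delta\le o(1)$, a contradiction.
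\end{proof}

\subsection{A family of entropies}

Let $F$ be a face which is not a point. On $F$ the vector $Ds$ is normal to $F$ and $r\cdot Ds>0$. So there is $\kappa\in\R^2$ with $\kappa\cdot r=1$ on $F$, and the relative interior of $F$ lies in $(0,+\infty)^2$. We write
\[
F=\{r(\theta)=r^0+\theta e:0\le\theta\le\Theta\},\qquad e=(\kappa_2,-\kappa_1),
\]
and we set
\[
\fm(\theta)=\kappa_1^2r_1(\theta)+\kappa_2^2r_2(\theta),\qquad\xi(\theta)=\frac{\big(\kappa_2r_2(\theta),\,-\kappa_1r_1(\theta)\big)}{\fm(\theta)} .
\]
The function $\fm$ is affine and positive on $[0,\Theta]$, and $\xi\cdot e=1$.

\begin{prop}\label{entprop}
For every $\phi\in C([0,\Theta])$ there are $\eta,\psi_i,\gamma_i\in C(Q)$ with the following properties. At the point $r(\theta)\in F$,
\begin{equation}\label{onface}
\eta=\int_0^\theta\phi(k)(\theta-k)\,dk,\quad\psi_i=r_i(\theta)\int_0^\theta\phi(k)\xi_i(k)\,dk,\quad\gamma_i=\gamma_i(r^0)+\int_0^\theta\phi(k)\xi_i(k)r_i(k)\,dk .
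\end{equation}
Moreover, with $q_n=\sum_i\big[\psi_i(\rho^n)(\nabla\mu^n_i+a^n_i)-\gamma_i(\rho^n)a^n_i\big]$ and some $p>1$ depending only on $m$, we have locally
\begin{equation}\label{entbound}
|\partial_t\eta(\rho^n)-\dv q_n|+|\eta(\rho^n)|^p+|q_n|^p\le C\mM_n ,
\end{equation}
with $C$ independent of $n$.
\end{prop}
\begin{proof}
We look for $\eta\in C^2((0,+\infty)^2)$ such that
\begin{equation}\label{hess}
D^2\eta=b\operatorname{diag}(1/r_1,1/r_2)+g\,Ds\otimes Ds,\qquad|b|+|r||g|\le C .
\end{equation}

\noindent
\textbf{Step 1: coordinates.} Let $s_i=\partial s/\partial r_i$, $M=\sum_ir_is_i^2$ and $Y=(r_1s_1,r_2s_2)/M$. Since $s$ is a gauge, $s$ and $M$ are comparable to $|r|$, and $|Y|+|r||DY|\le C$. The field $Y$ is $C^1$ on $Q\setminus\{0\}$, it is tangent to both axes, and $Y\cdot Ds=1$. Each level curve of $s$ joins the two axes and is uniformly transversal to the rays from the origin. Hence $\{s=\sigma\}$ has length at most $C\sigma$, and its arc from the axis $\{r_i=0\}$ to a point $r$ has length at most $Cr_i$.

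Parametrize $\{s=1\}$ regularly by $w\in[0,1]$ and transport it by the flow of $Y$. This gives a $C^1$ diffeomorphism $X:(0,+\infty)\times[0,1]\to Q\setminus\{0\}$ with $s(X(\sigma,w))=\sigma$ and $X_\sigma=Y$. The mixed derivative $X_{\sigma w}=DY\,X_w$ is continuous.

\smallskip\noindent
\textbf{Step 2: a linear hyperbolic system.} Put $h=g+b/M$. Since $\partial_\sigma\log X_i=s_i/M$, the identity in \eqref{hess} is equivalent to
\[
\partial_\sigma\eta_i=h\,s_i,\qquad\partial_w\eta_i=b\,\partial_w\log X_i,\qquad i=1,2 .
\]
The compatibility conditions are
\[
b_\sigma\,\partial_w\log X_i=\big(h_w-b\,\partial_w(1/M)\big)s_i+g\,(D^2s\,X_w)_i,\qquad i=1,2 .
\]
Taking scalar products with the basis $X_w,Y$, they become
\begin{equation}\label{goursat}
b_\sigma=\alpha_0\Big(h-\frac bM\Big),\qquad h_w=b\,\partial_w\frac1M-\alpha_1\Big(h-\frac bM\Big),
\end{equation}
where $\alpha_0=r_1r_2M^{-1}D^2s\,Ds^\perp\cdot Ds^\perp$ and $\alpha_1=D^2s\,X_w\cdot Y$. These coefficients are continuous. As $D^2s$ is bounded and has bounded support, $\alpha_0$ vanishes for large $\sigma$, and
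\[
|\alpha_0|\le C\sigma,\qquad\int_0^1|\alpha_1|\,dw\le C,\qquad\int_0^1\Big|\partial_w\frac1M\Big|\,dw\le\frac C\sigma .
\]
We impose $h(\sigma,0)=0$. The second equation in \eqref{goursat} then gives $h(\sigma,\cdot)=T_\sigma b(\sigma,\cdot)$, where $T_\sigma$ is a linear operator on $C([0,1])$, continuous in $\sigma$, of norm at most $C/\sigma$. The first equation becomes a linear differential equation in $C([0,1])$ whose coefficient is bounded on $(0,+\infty)$ and vanishes for large $\sigma$. We solve it with continuous data on the level curve containing $F$, chosen so that $b=\phi\,r_1r_2/\fm$ on $F$. The solution satisfies $|b|+|b_\sigma|+\sigma|g|\le C$, and $b_\sigma=0$ for large $\sigma$.

Thus the right-hand side of \eqref{hess} is the Jacobian matrix of a $C^1$ map on $(0,+\infty)^2$. Being symmetric, it is the Hessian of a function $\eta$.

\smallskip\noindent
\textbf{Step 3: the fluxes.} Integration of \eqref{hess} gives $|\eta_i|\le C(1+|\log r_i|+|\log|r||)$, and $\eta_i$ is Lipschitz near every point of $Q$ with $r_i>0$. So $\eta$ and $\psi_i:=r_i\eta_i$ extend continuously to $Q$, and
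\begin{equation}\label{growth}
|\eta|\le C(1+|r|)\log(2+|r|),\qquad|\psi_i|\le C\,r_i^{1/2}(1+|r|)^{1/2}\log(2+|r|).
\end{equation}
Let $w_i\in\{0,1\}$ be the endpoint at which $X_i=0$, and define $\gamma_i=\int_{w_i}^wb\,\partial_wX_i\,dw'$. By Steps 1 and 2, $\gamma_i\in C^1(Q\setminus\{0\})$, $|\gamma_i|\le Cr_i$ and $|\partial_\sigma\gamma_i|\le C$. Therefore
\begin{equation}\label{dgamma}
d\gamma_i=b\,dr_i+g_i\,ds\qquad\text{with }g_i\text{ bounded}.
\end{equation}
Along $F$ we have $\partial_\theta\eta_i=be_i/r_i=\phi\,\xi_i$ and $\partial_\theta\gamma_i=be_i=\phi\,\xi_ir_i$. After subtracting an affine function from $\eta$, which preserves \eqref{hess} and \eqref{growth}, we obtain \eqref{onface}.

\smallskip\noindent
\textbf{Step 4: the entropy production.} Apply \eqref{chain} to $r\mapsto\eta(r_1+\delta,r_2+\delta)$ and let $\delta\to0$. The products $r_i\eta_{ij}(r_1+\delta,r_2+\delta)$ are bounded by \eqref{hess}, and $\nabla\rho^n_i=0$ a.e.\ where $\rho^n_i=0$. By dominated convergence and \eqref{dgamma},
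\[
\partial_t\eta(\rho^n)-\dv q_n=-b\,\mE_n-g\,\nabla s(\rho^n)\cdot\sum_is_iJ^n_i+\sum_i\big(\gamma_i\dv a^n_i+g_i\,a^n_i\cdot\nabla s(\rho^n)\big),
\]
with all coefficients evaluated at $\rho^n$. By \eqref{grads}, $|\nabla s(\rho^n)|^2\le C(1+|\rho^n|)\mE_n$. So the first and last terms are locally bounded by $C\mM_n$. Where $|\rho^n|\ge1$, the middle term is at most $C\mE_n^{1/2}(\mD_n+|\rho^n|)^{1/2}$. Where $|\rho^n|\le1$, it is at most $C|\nabla s(\rho^n)|(1+|\nabla\mu^n|)\le C(1+\mE_n)$, because the weights in \eqref{grads} cancel. The bounds on $\eta(\rho^n)$ and $q_n$ follow from \eqref{growth} and \eqref{psi}, since $2m-1>1$.
\end{proof}

\subsection{Compensated compactness}

The next statement concerns the problem with frozen coefficients. Let $\fm$ be a positive nonincreasing affine function on $[0,\Theta]$, and $\Lambda(k)=\int_0^k\fm^{-2}$. Let $E,V\in\Rd$ and $\beta\ne0$. For $\theta,k\in[0,\Theta]$ and $Z\in\Rd$ define
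\begin{equation}\label{frozen}
U=\fm(\theta)Z+\theta E,\qquad u^k=(\theta-k)_+,\qquad f^k=u^k\Big(\frac{\beta Z}{\fm(k)}-\beta\Lambda(k)E+V\Big).
\end{equation}
A subscript $j$ will indicate evaluation at $(\theta_j,Z_j)$.

\begin{prop}\label{rigid}
Let $(\theta_j,Z_j):\mC\to[0,\Theta]\times\Rd$ generate a Young measure $\nu$ which does not depend on the point of $\mC$, with $|Z_j|^2$ equi-integrable. Assume that, for some $p\in(1,2)$,
\begin{itemize}
\item[(a)] there are scalar functions $h_j\to0$ in $L^p$ such that $Z_j-\nabla h_j\to0$ in $L^p$;
\item[(b)] $\dv U_j\to0$ in $W^{-1,p}(\mC)$, and $\int U\cdot Z\,d\nu\le0$;
\item[(c)] $\int_0^\Theta\phi(k)\,(\partial_tu^k_j-\dv f^k_j)\,dk\to0$ in $W^{-1,p}(\mC)$ for every $\phi\in C([0,\Theta])$.
\end{itemize}
Then $Z=0$ $\nu$-almost everywhere.
\end{prop}
\begin{proof}
Fix a free ultrafilter on $\mathbb N$. For bounded sequences in $L^2(\mC;\Rd)$ let $\langle f,f'\rangle$ be the limit of $\int_\mC f_j\cdot f_j'$ along it. The quotient by null sequences is a Hilbert space, and we denote its elements by dropping the index $j$. Let $(\tau,\zeta)$ be the Fourier variables of $(t,x)$. Let $\mathbb Q$ be the projection onto spatial gradients, with symbol $\zeta\otimes\zeta/|\zeta|^2$ for $\zeta\ne0$ and zero otherwise.

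\smallskip\noindent
\textbf{Step 1: a symmetry.} By (c) and Lemma \ref{projlem}, $\Pi\int\phi(k)(u^k_j,-f^k_j)\,dk\to0$ in $L^2$. The maps $k\mapsto(u^k_j,f^k_j)\in L^2$ are Lipschitz uniformly in $j$. So $\Pi(u^k_j,-f^k_j)\to0$ for every $k$. Likewise $\Pi(0,U_j)\to0$. If $(u,f)$ and $(u',f')$ are any two of the pairs $(u^k,f^k)$, $(0,U)$, then
\begin{equation}\label{sym}
\langle\mathbb Q(uE),f'\rangle=\langle\mathbb Q(u'E),f\rangle .
\end{equation}
Indeed, after subtracting null sequences we may assume $\tau\hat u_j=\zeta\cdot\hat f_j$ and $\tau\hat u'_j=\zeta\cdot\hat f'_j$. Both integrals then equal $\sum_{\tau,\,\zeta\ne0}\tau(E\cdot\zeta)|\zeta|^{-2}\operatorname{Re}(\hat u_j\overline{\hat u'_j})$. Set
\[
G_k=\mathbb Q(u^kE),\qquad Y_k=\frac{u^kZ}{\fm(k)},\qquad W=\fm(\theta)Z,\qquad W_k=\one_{\{\theta>k\}}W .
\]
By Parseval's identity $\langle G_l,u^kV\rangle$ is symmetric in $(k,l)$. Also $\langle G_l,u^kE\rangle=\langle G_l,G_k\rangle$. As $\beta\ne0$, \eqref{sym} gives
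\begin{equation}\label{kl}
(\Lambda(l)-\Lambda(k))\langle G_k,G_l\rangle=\langle G_k,Y_l\rangle-\langle G_l,Y_k\rangle .
\end{equation}

\smallskip\noindent
\textbf{Step 2: a square.} The curves $G_k$ and $Y_k$ are Lipschitz, hence differentiable for a.e.\ $k$. Since $\fm(k)+\fm'\,(\theta-k)=\fm(\theta)$, we have $Y_k'=-\Lambda'(k)W_k$ whenever $\nu\{\theta=k\}=0$. Differentiating \eqref{kl} with respect to $l$ at $l=k$ gives
\[
\Lambda'\|G_k\|^2=\langle G_k,Y_k'\rangle-\langle G_k',Y_k\rangle=-2\Lambda'\langle G_k,W_k\rangle-\frac d{dk}\langle G_k,Y_k\rangle .
\]
In addition, $\Lambda'\|W_k\|^2=\Lambda'\langle W,W_k\rangle=-\frac d{dk}\langle W,Y_k\rangle$. Add these identities and integrate in $k$. Since $Y_\Theta=0$, we obtain, with $R=G_0+W$,
\begin{equation}\label{square}
\int_0^\Theta\|G_k+W_k\|^2\,\Lambda'(k)\,dk=\langle R,Y_0\rangle=\frac{\langle R,\theta Z\rangle}{\fm(0)} .
\end{equation}

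\smallskip\noindent
\textbf{Step 3: $R$ vanishes.} The fields $(I-\mathbb Q)(\theta_jE)$ are bounded in $L^{p/(p-1)}$ and orthogonal to $\nabla(\varphi h_j)$ for $\varphi\in C_c^\infty(\mC)$. Letting $j\to\infty$ and then $\varphi\uparrow1$, we deduce from (a) that $\langle G_0,Z\rangle=\langle\theta E,Z\rangle$. Hence $\langle R,Z\rangle=\langle U,Z\rangle\le0$ by (b). From \eqref{sym} with $(u',f')=(0,U)$ we get $\langle G_0,R\rangle=\langle G_0,U\rangle=0$. Therefore
\[
\|R\|^2=\langle R,W\rangle=\fm(0)\langle R,Z\rangle+\fm'\,\langle R,\theta Z\rangle\le0,
\]
because $\fm'\le0$ and $\langle R,\theta Z\rangle\ge0$ by \eqref{square}.

So $W=-G_0$, and \eqref{square} gives $W_k=-G_k$ for a.e.\ $k$. Take a partition $0=k_0<\dots<k_I=\Theta$ whose interior points have this property. The elements $W-W_{k_1}$, $W_{k_1}-W_{k_2}$, \dots, $W_{k_{I-1}}$ have disjoint supports and sum $W$. Since $G_\Theta=0$,
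\[
\|W\|^2=\sum_{i=1}^I\|G_{k_i}-G_{k_{i-1}}\|^2\le|E|^2\sum_{i=1}^I(k_i-k_{i-1})^2 .
\]
Refining the partition gives $\int\fm(\theta)^2|Z|^2\,d\nu=\|W\|^2=0$.
\end{proof}

\subsection{Consistency of the approximation: identification of the fluxes}

\begin{proof}[Proof of Theorem \ref{mainthm} in case (F)]
We have to prove \eqref{goal} on $\Sigma$. By \eqref{defM} we may assume that $\mM_n$ converges weakly-$*$ to a Radon measure $\mM$. Almost every $z_0\in\Sigma$ has the following properties:
\begin{itemize}
\item the conclusions of Lemma \ref{facelem} and Proposition \ref{energyprop} hold at $z_0$, and so do \eqref{moments} and \eqref{transv};
\item $z_0$ is a Lebesgue point of $a$, of $\nabla\hat\mu$ in $L^2$, and of $z\mapsto\int f\,d\nu_z$ for $f$ in a countable dense subset of $C_0$;
\item $\mM(z_0+\lambda\overline{\mC})=O(\lambda^{1+d})$ as $\lambda\to0$.
\end{itemize}
Fix such a point and let $F=F(\rho(z_0))$. If $F$ is a single point, \eqref{goal} at $z_0$ follows from \eqref{moments}. Assume then that $F$ is a segment, and use the notation of Proposition \ref{entprop}. Since $\fm'=\kappa_1\kappa_2(\kappa_1-\kappa_2)$, we may assume $\fm'\le0$ after exchanging the labels of the species.

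\smallskip\noindent
\textbf{Step 1: the fluxes on the face.} By \eqref{transv} and \eqref{moments}, $\nu_{z_0}$ is carried by the points
\begin{equation}\label{param}
r=r(\theta),\qquad\Xi_i=\nabla\hat\mu_i(z_0)+\kappa_iZ,\qquad(\theta,Z)\in[0,\Theta]\times\Rd .
\end{equation}
Let $\nu$ be the law of $(\theta,Z)$; then $\int Z\,d\nu=0$. By \eqref{moments} it suffices to show that $Z=0$ $\nu$-a.e. Put
\[
\bar v_i=\nabla\hat\mu_i(z_0)+a_i(z_0),\qquad v_i=\bar v_i+\kappa_iZ,\qquad\beta=\kappa_1\kappa_2,\qquad E=\beta(\bar v_1-\bar v_2).
\]
With $U$ as in \eqref{frozen},
\begin{equation}\label{totflux}
\sum_i\kappa_ir_i(\theta)v_i=U+\text{const}.
\end{equation}
So Proposition \ref{energyprop} states that $\int U\cdot Z\,d\nu\le0$. If $\beta=0$, this reads $\int\fm(\theta)|Z|^2d\nu\le0$ and we are done. Let $\beta\ne0$.

At the points \eqref{param} we have $\sum_i\xi_i(k)r_i(k)\Xi_i=0$, because the vector $(\xi_1r_1,\xi_2r_2)$ is parallel to $e$. Hence \eqref{onface} gives
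\[
\sum_i\big[\psi_iv_i-\gamma_ia_i(z_0)\big]=\int_0^\theta\phi(k)\sum_i\xi_i(k)\big(r_i(\theta)-r_i(k)\big)v_i\,dk+\text{const}.
\]
Here $r_i(\theta)-r_i(k)=(\theta-k)e_i$. Using $\kappa\cdot r(k)=1$ we compute
\[
\sum_i\xi_i(k)e_iv_i=\frac{\beta Z}{\fm(k)}+\bar v_1-\frac{\kappa_1^2r_1(k)}{\fm(k)}(\bar v_1-\bar v_2),\qquad\frac d{dk}\,\frac{\kappa_1^2r_1(k)}{\fm(k)}=\frac{\beta^2}{\fm(k)^2}.
\]
Thus, for a suitable constant vector $V$ in \eqref{frozen},
\begin{equation}\label{entflux}
\eta=\int_0^\Theta\phi(k)u^k\,dk,\qquad\sum_i\big[\psi_iv_i-\gamma_ia_i(z_0)\big]=\int_0^\Theta\phi(k)f^k\,dk+\text{const}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: blow-up.} Take $\lambda_j\to0$. For a sequence $g^n$, let $[g]_j(y)=g^{n_j}(z_0+\lambda_jy)$, $y\in\mC$; time and space are rescaled by the same factor. By the choice of $z_0$ and a diagonal argument, we can let $n_j\to\infty$ so fast that
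\begin{itemize}
\item $([\rho]_j,[\nabla\hat\mu]_j)$ generates the constant Young measure $\nu_{z_0}$;
\item $[a]_j\to a(z_0)$ in measure, and $[\mM]_j=\mM_{n_j}(z_0+\lambda_j\,\cdot)$ is bounded in $L^1(\mC)$;
\item $h_j:=\lambda_j^{-1}|\kappa|^{-2}\,\kappa\cdot(\hat\mu^{n_j}-\hat\mu)(z_0+\lambda_j\,\cdot)\to0$ in $L^2(\mC)$.
\end{itemize}
Let $r(\theta_j)$ be the point of $F$ nearest to $[\rho]_j$. The sequence $|\kappa|^{-2}\sum_i\kappa_i([\nabla\hat\mu_i]_j-\nabla\hat\mu_i(z_0))$ is bounded in $L^2$ and differs from $\nabla h_j$ by a null sequence in $L^2$. Let $Z_j$ be a truncation of it with equi-integrable squares, as in Section \ref{pre}. Then $(\theta_j,Z_j)$ generates $\nu$, and condition (a) of Proposition \ref{rigid} holds for every $p<2$.

Given $\phi$, take $\eta$ and $q_n$ from Proposition \ref{entprop}. We have $[\nabla\mu]_j=[\nabla\hat\mu]_j$ outside sets of vanishing measure, and $\eta,\psi_i,\gamma_i$ are continuous. So \eqref{entflux} shows that
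\[
[\eta(\rho)]_j-\int_0^\Theta\phi(k)u^k_j\,dk\qquad\text{and}\qquad[q]_j-\int_0^\Theta\phi(k)f^k_j\,dk
\]
converge in measure to constants. By \eqref{entbound} they converge in $L^p$, for some $p\in(1,1+1/d)$ independent of $\phi$. Again by \eqref{entbound},
\[
\|\partial_t[\eta(\rho)]_j-\dv[q]_j\|_{L^1(\mC)}\le C\lambda_j\to0 .
\]
Since $L^1(\mC)$ embeds in $W^{-1,p}(\mC)$, condition (c) follows.

Finally, $\partial_t(\kappa\cdot[\rho]_j)=\dv\sum_i\kappa_i[J_i]_j$. By \eqref{psi}, $[\rho]_j$ and $[J]_j$ are bounded in a Lebesgue space of exponent greater than one. After decreasing $p$ if necessary, $\kappa\cdot[\rho]_j\to1$ in $L^p$, and $\sum_i\kappa_i[J_i]_j-U_j$ converges in $L^p$ to a constant by \eqref{totflux}. This proves (b).

Proposition \ref{rigid} now gives $Z=0$ $\nu$-a.e. Hence \eqref{goal} holds a.e.\ on $\Sigma$, and letting $L\to\infty$ completes the proof.
\end{proof}

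\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{approxlem}]
We follow the time discretization method of Alt and Luckhaus \cite{AL}. The index $n$ is fixed, and constants may depend on it and on the time interval.

We first justify \eqref{chain} for bounded weak solutions with $\rho,\xi\in L^2(0,T;H^1)$ and $\partial_t\rho\in L^2(0,T;(H^1)')$. For $\eta\in C^2$ it follows by mollification in time. For $\eta=A^n$, the vector $\mu$ is a subgradient at $\rho$ of the restriction of $A^n$ to the box of admissible values. Hence
\[
\mu(t)\cdot(\rho(t+h)-\rho(t))\le A^n(\rho(t+h))-A^n(\rho(t))\le\mu(t+h)\cdot(\rho(t+h)-\rho(t)).
\]
Multiplying by a nonnegative test function, dividing by $h$ and letting $h\downarrow0$ gives \eqref{chain}.

\smallskip\noindent
\textbf{Step 1: solutions bounded away from zero.} For small $\delta>0$ let $G=A^n$ on $[\delta,2n]^N$ and $G=+\infty$ elsewhere. The Legendre transform $G^*$ has a Lipschitz gradient with values in this box. Let $\rho^{(0)}$ be the initial datum with $2\delta$ added to each component. Its mean $\bar r$ over $\Omega_n$ is interior to the box, so $G^*(\mu)\ge\bar r\cdot\mu+c|\mu|-C$. By Poincar\'e's inequality, every $\rho$ with values in the box and mean $\bar r$ satisfies
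\begin{equation}\label{dual}
\int_{\Omega_n}\big(G^*(\mu)-\rho\cdot\mu\big)\,dx\ge c\|\mu\|_{L^1}-C(1+\|\nabla\mu\|_{L^2}).
\end{equation}
Given $\tau>0$ and $\rho^{(k-1)}$, let $\mu^{(k)}$ minimize over $H^1(\Omega_n)^N$ the convex functional
\[
\int_{\Omega_n}\Big(G^*(\mu)-\rho^{(k-1)}\cdot\mu+\frac\tau2\sum_i\rho^{(k-1)}_i\big|\nabla\mu_i+a^n_i[\rho^{(k-1)}]\big|^2\Big)dx,
\]
which is coercive by \eqref{dual}. Then $\rho^{(k)}=DG^*(\mu^{(k)})$ has mean $\bar r$ and solves
\[
\frac{\rho^{(k)}_i-\rho^{(k-1)}_i}\tau=\dv\Big(\rho^{(k-1)}_i\big(\nabla\mu^{(k)}_i+a^n_i[\rho^{(k-1)}]\big)\Big)
\]
with no flux at the boundary. Testing with $\mu^{(k)}$ bounds $\sum_k\tau\|\nabla\mu^{(k)}\|^2_{L^2}$. For the pair $(\rho^{(k)},\mu^{(k)})$, the left-hand side of \eqref{dual} equals $-\int G(\rho^{(k)})$ and is bounded. So the piecewise constant interpolants of $\mu^{(k)}$ and $\rho^{(k)}$ are bounded in $L^2(0,T;H^1)$, and the discrete time derivative of the latter is bounded in $L^2(0,T;(H^1)')$. By the discrete Aubin--Lions lemma \cite{DJ}, these bounds make the densities relatively compact in $L^2$. As $\tau\to0$ we obtain a solution of $\partial_t\rho_i=\dv(\rho_i(\nabla\mu_i+a_i^n[\rho]))$ with $\mu\in\partial G(\rho)$.

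\smallskip\noindent
\textbf{Step 2: the limit $\delta\to0$.} Put $\pi=\mu-DA^n(\rho)$. Its positive part $\pi_i^+$ vanishes unless $\rho_i=2n$, and its negative part $\pi_i^-$ vanishes unless $\rho_i=\delta$. In particular $\nabla\pi_i\cdot\nabla\rho_i=0$. Identity \eqref{chain} for $A^n$ and for $\sum_ir_i\log r_i$ bounds $\sqrt{\rho_i}\,\nabla\mu_i$ and $\nabla\rho$ in $L^2$, uniformly in $\delta$. Hence $\sqrt{\rho_i}\,\nabla\pi_i$ is bounded in $L^2$ as well. In the decomposition
\[
\rho_i\nabla\mu_i=\rho_i\nabla\big(A^n_i(\rho)+\pi^+_i\big)-\delta\nabla\pi^-_i
\]
the last term is therefore $O(\sqrt\delta)$ in $L^2$. By conservation of mass, $\{\rho_i=2n\}$ fills at most two thirds of $\Omega_n$. So $\pi^+_i$ is bounded in $L^2(0,T;H^1)$ by \eqref{poinc}. Along a subsequence, $\rho$ converges strongly in $L^2$ by the Aubin--Lions lemma, and $\pi^+$ converges weakly. The limits $\rho^n$ and $\pi^n$ have all the stated properties.
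\end{proof}

\begin{lem}\label{gaugelem}
Let $N=2$ and let $A\in C^3(Q)$ satisfy (D) and $DA(0)=0$. Suppose that $D^2A(r)r\cdot r/|r|^2$ has a positive lower bound on each bounded subset of $Q\setminus\{0\}$. Suppose also that the inequality in (F2) holds for large $|r|$ with a linear gauge $s_\infty$. Then (F2) holds with $m_0=2$.
\end{lem}
\begin{proof}
Let $v$ minimize $D^2A(0)v\cdot v$ on $\{v\in Q:v_1+v_2=1\}$. The minimum is positive, and both components of $D^2A(0)v$ are at least equal to it. So $s_0=v\cdot DA$ satisfies $r\cdot Ds_0\ge c|r|$ near the origin. We have $Ds_0=D^2A\,v$ and $DP=D^2A\,r$. Thus $r\cdot DP>0$ for $r\ne0$, and on bounded sets the Cauchy--Schwarz inequality gives
\[
(Ds_0\cdot\xi)^2+(DP\cdot\xi)^2\le C\,D^2A\,\xi\cdot\xi .
\]
Take $s=g_0(s_0)+g_1(P)+g_2(s_\infty)$, with smooth nondecreasing functions $g_k$ vanishing at zero, chosen as follows. We let $g_0'(0)=1$, with $g_0$ constant beyond a small value, and extend $g_0(s_0)$ by that constant outside a neighbourhood of the origin. We let $g_2'=1$ for large values, with $g_2'(s_\infty)$ supported where the hypothesis at infinity applies. Finally $g_1'$ has compact support, and $g_1'(P)=1$ wherever $g_2'(s_\infty)\neq1$. Then $s$ is a gauge, and each of its three summands satisfies the inequality in (F2).
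\end{proof}

\end{document}
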